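\documentclass[12pt]{amsart}
\usepackage[scale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BQ}{\mathbb Q}
\newcommand{\BK}{\mathbb K}
\newcommand{\BV}{\mathbb V}
\newcommand{\BP}{\mathbb P}
\newcommand{\BY}{\mathbb Y}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CS}{\mathcal S}
\newcommand{\CV}{\mathcal V}
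\newcommand{\CW}{\mathcal W}
\newcommand{\sT}{\mathsf T}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rmd}{rem}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\HQ}{HQ}

\title{A parabolic Verlinde formula for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth curve on a smooth projective surface $S$. We compute the holomorphic Euler characteristics of the determinant line bundles on the parabolic Hilbert schemes of $(S,C)$, for every $S$, every $C$ and flags of every length. The generating function is algebraic. It is the Verlinde series of $S$ multiplied by an explicit function of the solution of a finite system of Bethe equations. For $K3$ surfaces we prove the corresponding virtual formula in every rank, where the answer is a finite sum over solutions. Both results rest on a $K$-theoretic Vafa--Intriligator formula for the hyperquot schemes of an arbitrary family of coherent sheaves on a curve of arbitrary genus.
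\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a smooth connected complex projective surface $S$ and a smooth connected curve $C\subset S$ of genus $g$. On a curve, the Verlinde formula takes its complete form only when parabolic structures at marked points are allowed \cite{Ver,TUY}. On a surface the marked points become marked curves, and one is led to moduli spaces of sheaves with a flag along $C$ \cite{MY}, the algebraic counterparts of the singular instantons of \cite{KM}. Thus in rank $1$ there are two generating series to consider.

(1) The Verlinde series.\\
For $\beta\in K^0(S)$ of rank $r$ and first Chern class $L$, put
\[
I^V_{S,\beta}(t)=\sum_{n\ge0}t^n\chi(\Hilb_nS,\det\beta^{[n]}).
\]
This series is now known. Assume $r\ge1$, write $t=-y(1-y)^{r^2-1}$, and let $\omega_1,\dots,\omega_{r-1}$ be the roots of $\omega^{r-1}(1-y\omega)^{r+1}=y(\omega-1)^{r+1}$ that tend to $0$ with $y$. Then
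\begin{equation}\label{eq:bulk}
I^V_{S,\beta}=(1-y)^{\chi(L)}\left(\frac{(1-y)^{r^2}}{1-r^2y}\right)^{\chi(\CO_S)/2}\prod_i(1-y\omega_i)^{-LK_S}\prod_{i\le k}(1-y\omega_i\omega_k)^{K_S^2}.
\end{equation}
The first two factors are due to Ellingsrud, G\"ottsche and Lehn \cite{EGL}. G\"ottsche and Mellit \cite{GM} determined the third and conjectured a formula for the fourth. Their conjecture was proved, in the form above, by Li, Liu and Shi \cite{LLS}.

(2) The parabolic Verlinde series.\\
For $d=(d_1\le\dots\le d_\ell)$, the parabolic Hilbert scheme $\Hilb_{n,d}(S,C)$ parametrizes chains of ideal sheaves
\[
I_0\supset I_1\supset\dots\supset I_\ell\supset I_0(-C),
\]
where $I_0$ has colength $n$ and $Q_j=I_0/I_j$ has length $d_j$. It is smooth and projective of dimension $2n+d_\ell$ \cite{Moc,Moc2}. If $S$ has a cyclic cover of degree $\ell+1$ totally branched along $C$, these spaces make up the fixed loci of the Galois group on the Hilbert schemes of the cover. Choose classes $\gamma_j\in K^0(C)$ of rank $a_j$ and Euler characteristic $e_j$. With $\CQ_j$ the universal quotients and $\pi$ the projection to the moduli space, put
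\[
\Theta_\gamma=\bigotimes_{j=1}^\ell\det R\pi_*(\CQ_j\otimes\gamma_j),\qquad
I^{\rm par}(t,q)=\sum_{n,d}t^nq_1^{d_1}\cdots q_\ell^{d_\ell}\,\chi\big(\Hilb_{n,d}(S,C),\det\beta^{[n]}\otimes\Theta_\gamma\big).
\]

The Betti numbers and motives of parabolic Hilbert schemes were found in \cite{Moc,dCM}, and integrals over them are the building blocks of Mochizuki's formula for the invariants of parabolic sheaves \cite{Moc2}. To our knowledge no formula for $I^{\rm par}$ was known or conjectured. In this paper we determine it for all $S$, $C$ and $\ell$, and we extend the result to all ranks on $K3$ surfaces.

The answer is expressed through a system of equations, which we set up at once in arbitrary rank $\rho$. Fix integers $\rho_1,\dots,\rho_\ell\ge0$, put $k_j=\rho_1+\dots+\rho_j$, and assume $k_\ell<\rho$. The number $k_j$ will be the rank of $Q_j$ on $C$, so for Hilbert schemes all $\rho_j$ vanish. We assume throughout that
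\[
m_j:=a_j-\rho_j\ge1 .
\]
Neither this condition nor $r\ge1$ loses information, because each Euler characteristic is a polynomial in $r$ and the $a_j$. Let $\BV$ be the space of column vectors $v=(v_1,\dots,v_\ell)$ of polynomials in $z$ with $\deg v_j<a_j$. Its dimension is $s=\sum a_j$. For $v\in\BV$ put $u_j=z^{a_j}+v_j(z)-v_j(0)+q_j$, $c_j=-v_j(0)$, and
\[
\sT=\begin{pmatrix}u_1&-c_1&&\\-z^{m_2}&u_2&\ddots&\\&\ddots&\ddots&-c_{\ell-1}\\&&-z^{m_\ell}&u_\ell\end{pmatrix},\qquad D(z)=\det\sT=\prod_{i=1}^s(z-z_i).
\]
Modulo the columns of $\sT$, every vector of polynomials has a unique remainder $\rmd(\cdot)\in\BV$, and this remainder depends only on the class of the vector modulo $D$ (Lemma \ref{lem:div}). The \emph{Bethe equations} for a function $\Lambda(z)$ are the $s$ equations in $s$ unknowns
\begin{equation}\label{eq:bethe}
R(v):=-\rmd\big(z^{m_1}\Lambda(z)\,\mathbf e_1+c_\ell\,\mathbf e_\ell\big)=0,
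\end{equation}
where $\mathbf e_j$ are the standard basis vectors. To a solution we attach
\begin{equation}\label{eq:H}
b_j=\prod_{i=j}^\ell\frac{c_i}{q_i},\qquad \delta_j=(-1)^{k_j}b_j,\qquad J=\det\frac{\partial R}{\partial v},\qquad H=J\,b_1\prod_{j=1}^\ell b_j^{-a_j}.
\end{equation}
The surface enters through the changes of variables
\begin{equation}\label{eq:var}
t=-y(1-y)^{r^2-1},\qquad z=-\frac{(1-y)^{r+1}\,w}{(1-w)(1-yw)},\qquad \lambda(z)=\frac{(1-yw)^r}{1-w},
\end{equation}
where $w=w(z)$ is the branch with $w\equiv -z/(1-z)$ modulo $y$. Write $w_i=w(z_i)$ and $F_+(w)=\prod_k(1-y\omega_kw)$, and put
\begin{equation}\label{eq:G}
G=\prod_{1\le i<k\le s}(1-yw_iw_k)^{C^2}\ \prod_{i=1}^s\frac{(1-yw_i^2)^{g-1}F_+(w_i)^{K_SC}}{(1-yw_i)^{LC}}.
\end{equation}

\begin{thm}\label{thm:main}
Let $\rho=1$ and $r\ge1$. The Bethe equations for $\Lambda=\lambda$ have a unique solution with coefficients in $\BQ[[t,q_1,\dots,q_\ell]]$ that vanishes at $q=0$. For all $S$, $C$, $\beta$ and $\gamma_j$ we have, at this solution,
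\[
I^{\rm par}(t,q)=I^V_{S,\beta}(t)\cdot H^{g-1}\,b_1^{e_1}\cdots b_\ell^{e_\ell}\cdot G .
\]
In particular $I^{\rm par}$ is an algebraic function of $t,q_1,\dots,q_\ell$.
\end{thm}

For flags of one step, the factor $H$ has the shape familiar from the Verlinde formula for curves.

\begin{cor}\label{cor:one}
Let $\ell=1$ and omit the index $j$. Then $z_1,\dots,z_a$ are the roots of $z^a\lambda(z)=-qb$ that tend to $0$ with $q$, the series $b$ is determined by $\prod(-z_i)=q$, and
\[
H=\frac{\sum_i\prod_{k\ne i}\varepsilon_k}{\prod_{i\ne k}(1-z_i/z_k)},\qquad \varepsilon_i=a+\frac{z_i\lambda'(z_i)}{\lambda(z_i)}.
\]
\end{cor}

Now let $S$ be a $K3$ surface, and let $M$ be a projective fine moduli space of stable sheaves of rank $\rho$ and first Chern class $\mathfrak c$, for a primitive Mukai vector and a generic polarization. Let $M_d$ be the space of chains $F\supset F_1\supset\dots\supset F_\ell\supset F(-C)$, where $F\in M$ and $F/F_j$ has rank $k_j$ and degree $d_j$ on $C$. If the sheaves in $M$ are slope stable, this is the moduli space of parabolic sheaves whose weights lie close together. It carries a virtual structure sheaf (Section \ref{ssec:HQ}).

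Twist the universal sheaf $\CF$ by a $\BQ$-line bundle from $M$ so that its restriction to $M\times\{\mathrm{point}\}$ has zero first Chern class, and put $\Theta=\det R\pi_*(\CF\otimes\beta)^{-1}\otimes\Theta_\gamma$. Its virtual Euler characteristic is defined by Riemann--Roch. If $\chi(F\otimes\beta)=\sum_j\chi((F/F_j)\otimes\gamma_j)$, the twist has no effect and $\Theta$ is an actual line bundle.

\begin{thm}\label{thm:K3}
Let $\dim M=2n\ge4$. Put $r=\rk(\beta)/\rho$ and $L=\ch_1(\beta)+r\mathfrak c$ in \eqref{eq:var} and \eqref{eq:G}, where now $K_SC=0$. Then $\sum_dq^d\chi^\vir(M_d,\Theta)$ is the coefficient of $t^n$ in
\[
\frac{(1-y)^{\frac12L^2+2+r^2}}{1-r^2y}\ \sum_\xi H^{g-1}\,\delta_1^{e_1}\cdots\delta_\ell^{e_\ell}\cdot G\cdot\prod_{i=1}^s\lambda(z_i)^{\mathfrak cC}.
\]
The sum runs over the finitely many admissible solutions $\xi$ of the Bethe equations for $\Lambda=\lambda^\rho$, in the sense of Section \ref{ssec:sums}.
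\end{thm}

Without parabolic structure only the first factor remains, and one has the known Verlinde formula for $K3$ surfaces \cite{GNY,GK}. We do not obtain a closed formula in higher rank on other surfaces. When $H^1(S,\BQ)=0$, Theorem \ref{thm:curve} still reduces their parabolic Verlinde numbers to Euler characteristics of exterior powers of tautological classes on the ordinary moduli spaces.

{\bf Strategy of the proof.}
The parabolic moduli space is the relative hyperquot scheme of the restriction $\CE$ of the universal sheaf to $C$. In Section \ref{sec:loc} we push $\Theta_\gamma$ forward along this fibration. The difficulty is that $\CE$ has torsion, so a locally free resolution introduces an uncontrolled number of Chern roots. We exchange them for the $s$ roots of $D$, and show that the spurious solutions created by the resolution contribute nothing. The result involves $\CE$ only through its fibre at a point and the classes $\Lambda_{-z_i}R\pi_*(\CE\otimes K_C^{1/2})$. In Section \ref{sec:constraints} we integrate such classes over $\Hilb_nS$. The nested Hilbert scheme gives a regularity constraint with values in $H^*(S)$, and we solve its components of degree $0$ and $2$. Section \ref{sec:det} combines the two computations, and passes to higher rank by Markman's monodromy operators \cite{Mar,Obe}.

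Several of these ideas have predecessors. Localization on Quot schemes of curves, summed by Lagrange inversion, goes back to \cite{MO}. It was used for Euler characteristics in \cite{OS,SZ}, and for intersection numbers on hyperquot schemes of a fixed vector bundle in \cite{OSX}. In the physics of surface defects it is a principle that coupling to the bulk replaces a characteristic polynomial in the Bethe equations by its expectation value \cite{GGS,ABD}. Our exchange of roots is a form of the duality discussed there. The regularity constraint is a global form of Nekrasov's $qq$-character identity \cite{Nek}. Its degree $0$ component for Chern integrals, and the multiplicativity of point insertions, are proved in \cite{LLS}. Exterior powers of tautological classes were brought into the study of the Verlinde series in \cite{GM}.

\section{The Bethe equations}

\subsection{Notation}
We identify a $K$-theory class with its Chern character, and write $\Lambda_{-z}V=\sum(-z)^k\Lambda^kV$. For a virtual class $V$ this is a rational function of $z$ whose only finite pole is $z=1$. We fix a point $p\in C$ and a line bundle $\kappa$ of degree $g-1$ on $C$. A subscript $p$ denotes derived restriction to $p$. We put $m=\sum m_j=s-k_\ell$.

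\subsection{Division with remainder}
Let $D_j$ be the upper left $j\times j$ minor of $\sT$, with $D_0=1$ and $D_{-1}=0$. Then
\begin{equation}\label{eq:Drec}
D_j=u_jD_{j-1}-c_{j-1}z^{m_j}D_{j-2}.
\end{equation}
Hence $D_j$ is monic of degree $s_j=a_1+\dots+a_j$, and $D_j(0)=q_1\cdots q_j$.

\begin{lem}\label{lem:div}
Let $N\ge k_\ell$ and $N_j=N-k_j$. Over any ring, the map
\[
\bigoplus_j\{\deg<N_j\}\oplus\BV\longrightarrow\bigoplus_j\{\deg<N_j+a_j\},\qquad(f,f')\mapsto\sT f+f',
\]
differs from the isomorphism $(f,f')\mapsto(z^{a_j}f_j+f'_j)_j$ by a unitriangular matrix. Consequently $\BV\cong\operatorname{coker}\sT$. This module is killed by $D$, and a polynomial $P$ acts on it with determinant $\prod_iP(z_i)$.
\end{lem}
\begin{proof}
Order the monomials $z^k\mathbf e_j$ of the target by $N_j+a_j-k$, and then by $j$. Apart from $z^{k+a_j}\mathbf e_j$, every monomial of $\sT z^k\mathbf e_j$ comes later in this order. This proves the first claim, and letting $N$ grow gives $\BV\cong\operatorname{coker}\sT$. The Fitting ideal of this module is generated both by $D$ and by the characteristic polynomial of $z$, so these two monic polynomials agree.
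\end{proof}

By \eqref{eq:Drec}, the row vector $(z^{m_{j+1}+\dots+m_\ell}D_{j-1})_j$ multiplied by $\sT$ is $(0,\dots,0,D)$. Therefore
\begin{equation}\label{eq:adj}
\sT f=z^{m_1}f_0\,\mathbf e_1+c_\ell f_{\ell+1}\,\mathbf e_\ell\quad\Longrightarrow\quad z^mf_0+c_\ell D_{\ell-1}f_{\ell+1}=Df_\ell .
\end{equation}

\begin{lem}\label{lem:norm}
Over any ring in which the $q_j$ are invertible, a solution of \eqref{eq:bethe} satisfies
\[
\prod_i\Lambda(z_i)=\pm\prod_jq_j^{k_j}b_j^{a_j}.
\]
\end{lem}
\begin{proof}
Let $r_j$ be the resultant of $D_j$ and $D_{j-1}$. By \eqref{eq:adj} we have $z^m\Lambda\equiv-c_\ell D_{\ell-1}$ modulo $D$, so $\prod\Lambda(z_i)=\pm c_\ell^{s}r_\ell(q_1\cdots q_\ell)^{-m}$. By \eqref{eq:Drec} we have $r_1=1$ and $r_j=\pm c_{j-1}^{s_{j-1}}(q_1\cdots q_{j-1})^{m_j}r_{j-1}$. Together these give $\pm\prod_jc_j^{s_j}q_j^{k_j-s_j}$, which is the claim.
\end{proof}

\subsection{Sums over solutions}\label{ssec:sums}
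Let $\BK\supset\BQ[[q_1,\dots,q_\ell]]$ be an algebraically closed field, complete for a real valuation extending the order of vanishing at $q=0$. Congruences over $\BK$ are taken modulo elements of positive valuation. A $\BK$-valued solution $\xi$ of \eqref{eq:bethe} for $\Lambda=(1-z)^\rho$ is \emph{admissible} if
\[
u_j\equiv z^{m_j}(z-1)^{\rho_j},\qquad c_j\equiv0,\qquad D(1)\ne0 .
\]
We will see in Section \ref{ssec:remove} that there are finitely many admissible solutions, that they are isolated, and that $b_j\ne0$ at each of them.

Let $A$ be a local Artinian $\BQ$-algebra with residue field $\BQ$, and let $\Lambda\in A[z,(1-z)^{-1}]$ reduce to $(1-z)^\rho$. If $\varphi$ is regular at the admissible solutions, we define
\begin{equation}\label{eq:sum}
\sum_\xi J^{g-1}\varphi:=\sum_{\xi\text{ admissible}}\Res_\xi\frac{J^g\varphi\,dv}{R}\ \in A\otimes\BK,
\end{equation}
using the Grothendieck residue. For $A=\BQ[[t]]$ we take the limit over $\BQ[t]/(t^n)$. If $J(\xi)\ne0$, the term of $\xi$ is just the value of $J^{g-1}\varphi$ at the unique solution for $\Lambda$ that deforms $\xi$. In general, write the components of $R$ as $R_i^0+R_i'$, where $R^0$ belongs to $(1-z)^\rho$ and $R'$ is nilpotent. Then
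\begin{equation}\label{eq:expand}
\Res_\xi\frac{\varphi\,dv}{R}=\sum_{n_1,\dots,n_s\ge0}\Res_\xi\frac{\varphi\,\prod_i(-R_i')^{n_i}\,dv}{\prod_i(R_i^0)^{n_i+1}} .
\end{equation}

\subsection{Explicit expressions}
\begin{lem}\label{lem:unique}
Suppose that all $\rho_j$ vanish and $\Lambda(0)=1$. Then there is exactly one admissible solution, and its deformation is defined over $A[[q]]$. It is the only solution over $A[[q]]$ vanishing at $q=0$. At this solution $J$ and the $b_j$ lie in $1+(q)A[[q]]$.
\end{lem}
\begin{proof}
Near $q=0$, $v=0$ we have $D\equiv z^s$, so we may regard $\Lambda$ as a power series in $z$. We can write $R=\sT f-z^{m_1}\Lambda\mathbf e_1-c_\ell\mathbf e_\ell$ with a vector $f$ of power series. Put $f_{\ell+1}=1$. At $q=0$, $v=0$ the image of $\sT$ is $\bigoplus_j(z^{a_j})$, and we have $R=0$ and $f_1=\dots=f_\ell=\Lambda$. The derivative of $R$ there is
\[
\dot v\mapsto\big(f_j\,(\dot v_j-\dot v_j(0))+f_{j+1}\dot v_j(0)\bmod z^{a_j}\big)_j ,
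\]
which is unitriangular. Hensel's lemma, applied over $A[[q]]$ and over $\BK$, gives existence, uniqueness and the claim about $J$. Setting $z=0$ in $R=0$ gives $q_jf_j(0)=c_jf_{j+1}(0)$, so $b_j=f_j(0)$.
\end{proof}

\begin{lem}\label{lem:one}
Let $\ell=1$. A solution with distinct roots $z_i$ and with $c\neq 0$ satisfies $z_i^m\Lambda(z_i)=-qb$ and $\prod(-z_i)=q$. If the $\varepsilon_i=m+z_i\Lambda'(z_i)/\Lambda(z_i)$ are invertible, then
\[
H=\frac{\sum_i\prod_{k\ne i}\varepsilon_k}{\prod_{i\ne k}(1-z_i/z_k)}.
\]
\end{lem}
\begin{proof}
Here $D=u$, and \eqref{eq:bethe} says $z^m\Lambda+c=uf$. This gives the first claim, and differentiating gives $z_iu'(z_i)f(z_i)=-c\varepsilon_i$. The derivative of $R$ is $\dot v\mapsto f(\dot v-\dot v(0))+\dot v(0)$ modulo $u$. Its determinant is $\prod f(z_i)$ times the constant term of the remainder of $1/f$. By Lagrange interpolation,
\[
J=\prod_if(z_i)\cdot\sum_i\frac{-q}{z_iu'(z_i)f(z_i)}=\frac{c^{s-1}\prod_i\varepsilon_i}{\prod_{i\ne k}(z_i-z_k)}\sum_i\frac1{\varepsilon_i}.
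\]
Multiply by $b^{1-s}=(q/c)^{s-1}$ and use $q^{s-1}=\prod_{i\ne k}(-z_k)$.
\end{proof}

\section{Localization formulas}\label{sec:loc}

\subsection{Hyperquot schemes in families}\label{ssec:HQ}
Let $B$ be a connected projective scheme, and $\CE$ a $B$-flat coherent sheaf on $B\times C$ whose fibres have rank $\rho$. The fibres may have torsion. The scheme $\HQ_d(\CE)\to B$ parametrizes chains of quotients $\CE_b\twoheadrightarrow Q_\ell\twoheadrightarrow\dots\twoheadrightarrow Q_1$, with $Q_j$ of rank $k_j$ and degree $d_j$. Fix an ample line bundle on $B$.

\begin{lem}\label{lem:pres}
There is an integer $N>\rho$ such that for all $\mu\gg0$ there is an exact sequence
\[
0\to\CK\to\CV\to\CE(\mu p)\to0,\qquad\CV=\CA^{\oplus N},
\]
where $\CA$ is a negative power of the ample line bundle, $\CK$ is locally free, and $H^1(C,\CK_b^\vee)=0$ for all $b\in B$.
\end{lem}
\begin{proof}
Take $N$ greater than $\dim B+1$ plus the largest dimension of a fibre of $\CE$ at a point of $B\times C$. Given $\mu\gg0$, choose $\CA$ so that the sections of $\CE(\mu p)\otimes\CA^{-1}$ generate this sheaf and surject onto every $H^0(\CE_b(\mu p))$. Then $N$ general sections $\sigma_i$ generate, and the kernel $\CK$ is locally free by flatness.

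By Serre duality, $H^1(\CK_b^\vee)\ne0$ means that $\sum\sigma_i|_b\otimes\eta_i=0$ for some nonzero $(\eta_i)\in H^0(K_C)^N$. For fixed $b$ and $(\eta_i)$, this is a linear condition on the $\sigma_i$. Its codimension is at least $h^0(\CE_b(\mu p))$ minus the length of the torsion of $\CE_b$. For $\mu\gg0$ this exceeds $\dim B+Ng$, so general sections satisfy none of these conditions.
\end{proof}

Let $\HQ$ be the hyperquot scheme of $\CO_C^N$ with degrees $d_j+\mu k_j$. On $B\times\HQ\times C$ we have universal subsheaves $\CV=\CS_0\supset\CS_1\supset\dots\supset\CS_\ell$ of ranks $N_j=N-k_j$. Write $(\CS,\CS')$ for $R\pi_*(\CS^\vee\otimes\CS')$. The scheme $\HQ$ has a perfect obstruction theory \cite{MR} with
\[
T^\vir=\sum_{j=1}^\ell\big((\CS_j,\CS_{j-1})-(\CS_j,\CS_j)\big).
\]
By Lemma \ref{lem:pres}, $\CN=(\CK,\CV/\CS_\ell)$ is a vector bundle, and $\HQ_d(\CE)\subset B\times\HQ$ is the zero scheme of its tautological section. The virtual structure sheaf of $\HQ_d(\CE)$ over $B$ is the Koszul complex of this section tensored with $\CO^\vir_{\HQ}$. By virtual Riemann--Roch \cite{FG}, the pushforwards of $\Theta_\gamma\otimes\CO^\vir$ to $B$ have the generating series
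\begin{equation}\label{eq:Zdef}
Z_\CE(q)=\sum_dq^d\int_{[\HQ]^\vir}\Theta_\gamma\cdot\Lambda_{-1}\CN^\vee\cdot\td(T^\vir).
\end{equation}

Let $\tilde A\subset H^*(B,\BQ)$ be a graded subalgebra containing the ample class and the K\"unneth components of $\ch\CE$. Let $A$ be its quotient by the ideal generated by its elements of odd degree. The coefficients of $Z_\CE$ lie in $\tilde A$.

\begin{thm}\label{thm:curve}
Let $\CG=R\pi_*(\CE\otimes\kappa)$. With the Bethe equations taken for $\Lambda(z)=\Lambda_{-z}\CE_p$, we have in $A\otimes\BK$
\[
Z_\CE(q)=\sum_\xi H^{g-1}\prod_{j=1}^\ell\delta_j^{e_j}\prod_{i=1}^s\Lambda_{-z_i}\CG .
\]
\end{thm}

The proof occupies the rest of this section. Take $\mu$ even. Replacing $\CE$ by $\CE(\mu p)$ and $\gamma_j$ by $\gamma_j(-\mu p)$ multiplies the left side by $\prod q_j^{\mu k_j}$. It multiplies the right side by $\prod\Lambda(z_i)^\mu\prod\delta_j^{-\mu a_j}$, which is the same by Lemma \ref{lem:norm}. So we may assume $\CE=\CV/\CK$. The rank of the vector bundle
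\[
\CW=(\pi_*\CK^\vee)^\vee=R^1\pi_*(\CK\otimes K_C)
\]
can then be taken as large as we like, with $N$ and $A$ fixed. Since $R\pi_*(\CV\otimes\kappa)$ has class zero,
\begin{equation}\label{eq:W}
\CW=-R\pi_*(\CK\otimes\kappa)-(g-1)\CK_p=\CG-(g-1)\CK_p .
\end{equation}

\subsection{Integrals over symmetric products}
Let $X=\prod_\nu C^{(n_\nu)}$, with universal divisors $\cD_\nu\subset X\times C$. Write their K\"unneth decompositions as $[\cD_\nu]=h_\nu+\eta_\nu+n_\nu[p]$, and define $\theta_{\nu\nu'}\in H^2(X)$ by $\eta_\nu\eta_{\nu'}=-2\theta_{\nu\nu'}[p]$. Let $f$ be a power series in $h$, and $(M_{\nu\nu'})$ a symmetric matrix of such series. Then
\begin{equation}\label{eq:sym}
\int_Xf\,\exp\Big(\sum_{\nu,\nu'}M_{\nu\nu'}\theta_{\nu\nu'}\Big)=f\,\det\big(\mathbf 1+(h_\nu M_{\nu\nu'})\big)^g\Big|_{h^n},
\end{equation}
where the bar denotes the coefficient of $\prod h_\nu^{n_\nu}$. To see this, use Macdonald's odd generators \cite{Mac}, in which the exponent is $\sum_{k=1}^g\sum M_{\nu\nu'}\xi_{\nu k}\xi'_{\nu'k}$. A monomial in these generators contributes only if it is a product of pairs $\xi_{\nu k}\xi'_{\nu k}$, and under the integral each pair may be replaced by $h_\nu$. So each $k$ contributes the expansion of the determinant in principal minors.

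Let $\CL=\CO(\sum l_\nu\cD_\nu)$, and put $x=\sum l_\nu h_\nu$, $e=\sum l_\nu n_\nu$ and $\theta=\sum l_\nu l_{\nu'}\theta_{\nu\nu'}$. Let $V\in A\otimes H^{\rm even}(C)$ be the class of a virtual bundle on $B\times C$. By Grothendieck--Riemann--Roch,
\[
R\pi_*(\CL\otimes V)=\exp(x)\big(R\pi_*V+(e-\theta)V_p\big).
\]
For a multiplicative class $\Phi$ given by an invertible power series, it follows that
\begin{equation}\label{eq:mult}
\Phi\big(R\pi_*(\CL\otimes V)\big)=\Phi\big(\exp(x)R\pi_*V\big)\ \Phi\big(\exp(x)V_p\big)^{e}\ \exp\Big(-\theta\,\partial_x\log\Phi\big(\exp(x)V_p\big)\Big).
\end{equation}

\subsection{The fixed loci}
Let $(\mathbb C^*)^N$ scale the summands $\CV_i$ of $\CV$, with equivariant parameters $\epsilon_i$. The equivariant version of \eqref{eq:Zdef} lies in $A[[\epsilon,q]]$. We compute it by virtual localization \cite{GP} in the larger ring
\[
A'=\big(A\otimes\operatorname{Frac}\BQ[[\epsilon]]\big)[[q]].
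\]

A \emph{type} is a sequence $l_1,\dots,l_N\in\{0,\dots,\ell\}$ with $\#\{i:l_i\ge j\}=N_j$. The fixed loci of a given type are the products $\prod_\nu C^{(n_\nu)}$, where $\nu$ runs over the pairs $(i,j)$ with $1\le j\le l_i$. On such a locus,
\[
\CS_j=\bigoplus_{i:\,l_i\ge j}\CV_i(-\cD_{i1}-\dots-\cD_{ij}),\qquad q^d=\prod_{(i,j)}(q_j\cdots q_{l_i})^{n_{ij}}.
\]
The fixed part of $T^\vir$ is $\sum_\nu R\pi_*(\CO(\cD_\nu)-\CO)$, the tangent bundle. So the virtual class of the locus is its fundamental class.

Put $\zeta_{ij}=\CV_i^{-1}\exp(h_{i1}+\dots+h_{ij})$, and
\[
P_j(z)=\prod_{i:\,l_i\ge j}(z-\zeta_{ij})\quad(0\le j\le\ell),\qquad P_{\ell+1}(z)=P_0(0)\,\Lambda_{-z}\CK_p .
\]
Thus $P_0/P_{\ell+1}=\Lambda_{-z}\CE_p$ at $\epsilon=0$. In the rest of this section we write $b_j=P_j(0)/P_0(0)$, so that $\delta_j=(-1)^{k_j}b_j=\det(\CQ_j)_p$. This will agree with \eqref{eq:H}.

We apply \eqref{eq:mult} to every factor of the integrand. Moving summands of $T^\vir-\CN$ enter with $\Phi(x)=(1-\exp(-x))^{-1}$, and fixed summands enter with the Todd class. Moreover $\Theta_\gamma=\prod_j\det R\pi_*(\CS_j\otimes\kappa)^{-a_j}\delta_j^{e_j}$. The integrand becomes
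\begin{equation}\label{eq:integrand}
\Omega^{1-g}\ \Gamma\ \prod_j\delta_j^{e_j}\ \prod_\nu\phi_\nu^{n_\nu}\ \exp\Big(-\sum_{\nu,\nu'}\theta_{\nu\nu'}\frac{\partial\log\phi_\nu}{\partial h_{\nu'}}\Big),
\end{equation}
where
\[
\Omega=\prod_{(i,j)}\frac{h_{ij}\,\zeta_{ij}^{\rho_j+1}P_j'(\zeta_{ij})}{P_{j-1}(\zeta_{ij})},\qquad
\Gamma=\frac{\Lambda_{-1}(\CW\otimes\CV_p^\vee)}{\Lambda_{-1}(\CW\otimes(\CS_\ell)_p^\vee)},\qquad
\phi_{ij}=h_{ij}\prod_{j'=j}^{l_i}\Pi_{ij'}.
\]
Here $\Pi_{ij}$ is the factor gained by lowering the degree of the $i$-th summand of $\CS_j$ by one. With $\zeta=\zeta_{ij}$ it is
\[
\Pi_{ij}=\zeta^{-a_j}\cdot\frac{\zeta^{N_{j-1}}}{P_{j-1}(\zeta)}\cdot\frac{P_{j+1}(\zeta)}{P_{j+1}(0)}\cdot\frac{-P_j(0)}{\zeta^{N_j}}
=-\frac{P_j(0)\,P_{j+1}(\zeta)}{P_{j+1}(0)\,\zeta^{m_j}P_{j-1}(\zeta)} .
\]
The four factors come from $\Theta_\gamma$, $(\CS_j,\CS_{j-1})$, $(\CS_{j+1},\CS_j)$ and $-(\CS_j,\CS_j)$, where $\CS_{\ell+1}$ means $\CK$. The factors $h_{ij}$ in $\Omega$ and $\phi_{ij}$ come from the Todd class, and make both of them invertible power series in $h$.

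Now integrate \eqref{eq:integrand} by \eqref{eq:sym}, and sum over all $n_\nu$ by the Lagrange--Good formula \cite{Good}. The latter evaluates at the solution of $h_{ij}=q_j\cdots q_{l_i}\phi_{ij}$ and removes one power of the determinant. Each $h_{ij}$ is then a unit times a monomial in $q$, and the equations are equivalent to
\begin{equation}\label{eq:Pi}
q_j\Pi_{ij}=1 .
\end{equation}
The given type therefore contributes
\begin{equation}\label{eq:type}
H_0^{g-1}\ \Gamma\ \prod_j\delta_j^{e_j},\qquad H_0=\Omega^{-1}\det\Big(\mathbf 1-\Big(h_\nu\frac{\partial\log\phi_\nu}{\partial h_{\nu'}}\Big)\Big).
\end{equation}

\subsection{From Chern roots to the roots of $D$}
Consider the following equations, in unknown monic polynomials $P_1,\dots,P_\ell$ of degrees $N_1,\dots,N_\ell$ and an unknown $v\in\BV$:
\begin{equation}\label{eq:E}
E_j:=u_jP_j-c_jP_{j+1}-z^{m_j}P_{j-1}=0\qquad(1\le j\le\ell).
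\end{equation}
Setting $z=0$ gives $c_j=q_jP_j(0)/P_{j+1}(0)$, so the two definitions of $b_j$ agree. For this value of $c_j$, equation \eqref{eq:Pi} says that $P_j$ divides $z^{m_j}P_{j-1}+c_jP_{j+1}$. The quotient is monic of degree $a_j$ with constant term $q_j$. Hence each type gives a solution of \eqref{eq:E} over $A'$.

We have $\deg E_j<N_j+a_j$. Let $\CJ$ be the Jacobian determinant of $E$, with source and target identified as in Lemma \ref{lem:div}.

\begin{lem}\label{lem:hess}
At the solution of each type, $H_0=\CJ\,P_0(0)^{-s}\,b_1\prod_jb_j^{-a_j}$.
\end{lem}
\begin{proof}
Let $\mathcal H=\det(-\partial\log\Pi_\nu/\partial\log\zeta_{\nu'})$, and let $\Delta_j$ be the Vandermonde determinant of the roots of $P_j$. Both the passage from $h$ to $\log\zeta$ and the passage from $\log(\phi/h)$ to $\log\Pi$ are unitriangular. So
\[
H_0=\pm\,\mathcal H\prod_j\Delta_j^{-2}\prod_{(i,j)}\zeta_{ij}^{-\rho_j-1}P_{j-1}(\zeta_{ij}).
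\]

To compute $\CJ$, use the roots of $P_j$ as coordinates, a change of determinant $\pm\Delta_j$. Replace $E_j$ by its quotient on division by $zP_j$ together with its values at $0$ and at the $\zeta_{ij}$, a change of determinant $\pm P_j(0)\Delta_j$. The values do not involve $v_j-v_j(0)$, and the derivative of the quotient with respect to $(v_j-v_j(0))/z$ is the identity. Eliminating $c_j$ by means of $E_j(0)$ contributes $\pm P_{j+1}(0)$, and leaves $E_j(\zeta_{ij})=\zeta_{ij}^{m_j}P_{j-1}(\zeta_{ij})(q_j\Pi_{ij}-1)$. Hence
\begin{equation}\label{eq:Jsign}
\CJ=\pm\,\mathcal H\prod_j\frac{P_{j+1}(0)}{P_j(0)\Delta_j^2}\prod_{(i,j)}\zeta_{ij}^{m_j-1}P_{j-1}(\zeta_{ij})=\pm H_0\prod_j\frac{P_{j+1}(0)}{P_j(0)}P_j(0)^{a_j}.
\end{equation}

We find the last sign at $q=0$. There $h=0$, $c_j=0$, and $u_j=z^{m_j}g_j$ with $g_j=P_{j-1}/P_j$. By \eqref{eq:type}, $H_0=\prod_{(i,j)}\zeta_{ij}^{-\rho_j}g_j(\zeta_{ij})$, which is a unit. The derivative of $E$ is block triangular. Its $j$-th diagonal block has the determinant of the map $\dot v_j\mapsto P_j(\dot v_j-\dot v_j(0))+P_{j+1}\dot v_j(0)$ modulo $u_j$. This map is multiplication by $P_j$ on the ideal $(z)$, and by $P_{j+1}(0)$ on the quotient by $(z)$. Its determinant is
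\[
\frac{P_{j+1}(0)}{P_j(0)}\prod_{u_j(z)=0}P_j(z)=\frac{P_{j+1}(0)}{P_j(0)}P_j(0)^{a_j}\prod_i\zeta_{ij}^{-\rho_j}g_j(\zeta_{ij}).
\]
So the last sign in \eqref{eq:Jsign} is $+$. Since $P_{\ell+1}(0)=P_0(0)$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:Gamma}
At the solution of each type, $\Gamma=\prod_{i=1}^s\Lambda_{-z_i}\CW$.
\end{lem}
\begin{proof}
Put $z=\exp(-x)$. The two sides are the multiplicative classes of $\CW$ given by the power series $\Phi_1(x)=z^{-k_\ell}P_0(z)/P_\ell(z)$ and $\Phi_2(x)=z^{-s}D(z)$. The first is invertible over $A'$.

Let $\chi(x)+[p]\dot\chi(x)$ be the monic polynomial whose roots are the Chern roots of $\CK$. Then $P_{\ell+1}(z)$ is a multiple of $\chi(x)$. By \eqref{eq:adj} applied to \eqref{eq:E}, we have $\Phi_1\equiv\Phi_2$ modulo $\chi$. Since $\chi(0)$ is nilpotent, $\psi=\log(\Phi_2/\Phi_1)$ is defined and divisible by $\chi$.

We must show that the additive class $\psi(\CW)$ vanishes. Let $\Psi$ be a primitive of $\psi$. By \eqref{eq:W} and Grothendieck--Riemann--Roch, $\psi(\CW)=-\int_C\Psi(\CK)-(g-1)\psi(\CK_p)$. Both terms vanish, because
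\[
\psi(\CK_p)=\Res_{x=0}\psi\,\frac{d\chi}{\chi}=0,\qquad
\int_C\Psi(\CK)=\Res_{x=0}\Psi\,d\Big(\frac{\dot\chi}{\chi}\Big)=-\Res_{x=0}\frac{\psi\dot\chi}{\chi}\,dx=0.\qedhere
\]
\end{proof}

By these lemmas, \eqref{eq:type} is the value of $\CJ^{g-1}\varphi$, where
\[
\varphi=\Big(P_0(0)^{-s}b_1\prod_jb_j^{-a_j}\Big)^{g-1}\prod_j\delta_j^{e_j}\prod_i\Lambda_{-z_i}\CW .
\]
The function $\varphi$ does not depend on the type. It is a polynomial in the unknowns and the $P_j(0)^{-1}$, with coefficients in $A[[\epsilon,q]]$.

\subsection{Removing the torus weights}\label{ssec:remove}
Consider the scheme \eqref{eq:E} over $A[[\epsilon,q]]$, and the point $o$ of its closed fibre given by
\[
P_j=(z-1)^{N_j},\qquad u_j=z^{m_j}(z-1)^{\rho_j},\qquad c_j=0 .
\]
Let $\CB$ be the complete local ring at $o$. For $q=0$ the equations force $c_j=0$ and $u_jP_j=z^{m_j}P_{j-1}$. As $P_j(0)$ is a unit, $\CB/(q)$ is the coordinate ring of the scheme of chains of monic divisors $P_\ell\mid\dots\mid P_1\mid P_0$. In particular the closed fibre of $\CB$ has length at most $N!$. There are as many equations as unknowns, so $\CB$ is a finite free complete intersection over $A[[\epsilon,q]]$.

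Over $A'$ the roots of $P_0$ have invertible differences. By Hensel's lemma, $\CB\otimes A'$ is a product of copies of $A'$, one for each type, and these are the solutions found above. Therefore the equivariant series is the residue of $\CJ^g\varphi\,dP\,dv/E$ on $\CB$. This residue lies in $A[[\epsilon,q]]$ and commutes with base change.

We set $\epsilon=0$ and extend scalars to $A\otimes\BK$. Then $Z_\CE$ becomes a sum of local residues. They are taken at the $\BK$-points of $\CB$, which are the solutions of \eqref{eq:E} over $\BK$ congruent to $o$. These points are finite in number and isolated, and $b_j\equiv\pm1$ at each of them.

Suppose first that $D(1)=0$ at such a point. Expanding in the Chern roots of $\CW$ shows that $\prod_i\Lambda_{-z_i}\CW$ is divisible by $D(1)^{\rk\CW-\dim B}$. The local ring of the point has length at most $N!\dim_\BQ A$. We chose $\rk\CW$ large compared with these numbers, so $\varphi$ is zero in the local ring and the residue vanishes.

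Suppose now that $D(1)\ne0$. Then $P_{\ell+1}$ is invertible modulo $D$, and
\[
E=\sT P-P_{\ell+1}\big(z^{m_1}\Lambda\,\mathbf e_1+c_\ell\,\mathbf e_\ell\big),\qquad P=(P_1,\dots,P_\ell).
\]
By Lemma \ref{lem:div} we can write $E=\sT\tilde P+\rmd(P_{\ell+1}R)$. Here $\deg\tilde P_j<N_j$, and $P-\tilde P$ is a polynomial function of $v$ and $q$. So $(\tilde P,v)$ are coordinates in which the equations are $\tilde P=0$ and $\rmd(P_{\ell+1}R)=0$, and both changes have determinant $1$. It follows that the points with $D(1)\ne0$ are exactly the admissible solutions, which proves the assertions of Section \ref{ssec:sums}.

Multiplication by $P_{\ell+1}$ on $\operatorname{coker}\sT$ has determinant $\varpi=P_0(0)^s\prod_i\Lambda_{-z_i}\CK_p$. Thus $\CJ=\varpi J$ modulo the equations, and the transformation law for residues gives
\[
Z_\CE=\sum_\xi(\varpi J)^{g-1}\varphi=\sum_\xi H^{g-1}\prod_j\delta_j^{e_j}\prod_i\Lambda_{-z_i}\big(\CW+(g-1)\CK_p\big).
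\]
In view of \eqref{eq:W}, this proves Theorem \ref{thm:curve}.\qed

\section{The constraints}\label{sec:constraints}

\subsection{The integrals to be computed}
Let $\CI$ be the universal ideal sheaf on $\Hilb_nS\times S$, and write $K=K_S$. In this section $r\in\BQ$ and $L\in H^2(S,\BQ)$ are arbitrary, and $\det\beta^{[n]}$ is understood as a cohomology class. For tautological classes $V$ put
\[
\langle V\rangle=\frac1{I^V_{S,\beta}(t)}\sum_nt^n\int_{\Hilb_nS}V\cdot\det\beta^{[n]}\cdot\td(\Hilb_nS).
\]

We need $F_+$ for all $r$. Consider the symmetric power series
\[
F=\frac{\alpha(1-\bar\alpha)^{r+1}-\bar\alpha(1-\alpha)^{r+1}}{\alpha-\bar\alpha}\in1+(\alpha,\bar\alpha)\BQ[[\alpha,\bar\alpha]].
\]
Let $\log F_+$ be the sum of the terms $\alpha^i\bar\alpha^k$ of $\log F$ with $k>i$. We regard $F_+$ as a series in $w$ and $y$ through
\[
\alpha=1/w,\qquad\bar\alpha=yw .
\]
For an integer $r\ge1$, $F$ is a Laurent polynomial in $w$ with exponents between $1-r$ and $r-1$. It is invariant under $w\mapsto1/(yw)$ and vanishes at the $\omega_k$. So it is a multiple of $\prod(1-\omega_k\alpha)(1-\omega_k\bar\alpha)$ by a function of $y$, and $F_+$ is the product in the introduction.

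\begin{prop}\label{prop:surface}
The map $f\mapsto\langle f(\CI_p)\rangle$, defined on polynomials in the classes $\ch_k\CI_p$, is a ring homomorphism. It sends $\Lambda_{-z}\CI_p$ to $\lambda(z)$. Let $C_1,\dots,C_s\subset S$ be smooth curves, not necessarily distinct, and put $\CG_i=R\pi_*(\CI|_{C_i}\otimes K_{C_i}^{1/2})$. Then
\[
\Big\langle f(\CI_p)\prod_i\Lambda_{-z_i}\CG_i\Big\rangle=\langle f(\CI_p)\rangle\prod_{i,k}(1-yw_iw_k)^{\frac12C_iC_k}\prod_i\frac{\big((1-yw_i^2)^{1/2}F_+(w_i)\big)^{KC_i}}{(1-yw_i)^{LC_i}} .
\]
\end{prop}

If all $C_i$ equal $C$, the factor after $\langle f(\CI_p)\rangle$ is $G$, by adjunction. Each coefficient of $t^n$ on either side is a rational function of the $z_i$ with poles only at $z_i=1$. So it suffices to prove the identity for power series in the $z_i$.

Introduce a parameter $\tau$, and work over $\Bbbk=\BQ[\tau][[z_1,\dots,z_s]]$. Let $\langle\cdot\rangle_\tau$ be defined like $\langle\cdot\rangle$, but with $\det\beta^{[n]}$ replaced by
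\[
W_n=\det\beta^{[n]}\prod_i(\Lambda_{-z_i}\CG_i)^\tau,
\]
and normalized by $\langle1\rangle_\tau=1$. On classes on $\Hilb_nS\times S$ it takes values in $H^*(S)\otimes\Bbbk[[t]]$.

\subsection{Factorization}
For $\eta\in H^*(S,\BQ)$ put $\mathsf t_k(\eta)=\pi_*(\ch_k(\CO-\CI)\cdot\eta)$.

\begin{lem}\label{lem:fact}
\begin{enumerate}
\item Suppose the $\eta_i$ are homogeneous, none has degree $1$, and at least one has degree $3$. Then $\langle\prod_i\mathsf t_{k_i}(\eta_i)\rangle=0$.
\item Modulo $H^4(S)$, the map $f\mapsto\langle f(\CI)\rangle_\tau$ is multiplicative on polynomials in the classes $\ch_k\CI$.
\end{enumerate}
\end{lem}
\begin{proof}
We apply the recursion of \cite[Prop.~3.1]{EGL}, carrying the classes $\eta_i$ along by the projection formula. It expresses $\int\td\cdot\prod\mathsf t_{k_i}(\eta_i)$ as a universal linear combination of products of integrals over $S$. Each integrand is a product of Chern classes of $S$ and some of the $\eta_i$, and the expression is also valid for disconnected $S$.

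The cumulants of the $\mathsf t_{k_i}(\eta_i)$ with respect to the normalized functional $\sum t^n\int\td\cdot(-)$ are therefore of the same form. They are additive under disjoint unions of surfaces. Applying this to many copies of $S$ shows that only the terms with a single integral remain. So every cumulant has the form
\begin{equation}\label{eq:cum}
\int_S\eta_1\cdots\eta_l\,U,\qquad U\in H^{\rm even}(S)[[t]]\text{ independent of the }\eta_i .
\end{equation}
The weight $W_n$ is the exponential of a sum of classes $\mathsf t_k(\eta)$ of positive degree with $\eta$ even. Hence the cumulants for $\langle\cdot\rangle_\tau$ also have the form \eqref{eq:cum}, with coefficients in $\Bbbk$.

In (1), every cumulant involving a class of degree $3$ vanishes for degree reasons. For (2), formula \eqref{eq:cum} says that the cumulant of $l$ classes $\ch_k(\CO-\CI)$, viewed as a class on $S^l$, is pushed forward from the small diagonal. For $l\ge2$ its restriction to that diagonal is a multiple of the Euler class of $S$.
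\end{proof}

\subsection{Regularity}
Put $X=1/z$, $x=X-1$, $\vartheta=X\,\partial/\partial X$, and
\[
\BY(X)=X\,\Lambda_{-1/X}\CI .
\]
As $\CI$ has rank $1$ and trivial determinant, $\BY-X$ is a polynomial in $x^{-1}$, and $\BY(0)=-1$. From now on we compute modulo $H^4(S)$, in power series in $y$ whose coefficients are Laurent series in $x$. Such a series is called \emph{regular} if no negative power of $x$ occurs in it. Put
\[
\Psi=L\log X-\tau\sum_kC_k\log(1-z_kX).
\]

\begin{lem}\label{lem:loop}
The series $U=\langle\BY\rangle_\tau$ is characterized by the following properties.
\begin{enumerate}
\item The coefficients of $U-X$ are polynomials in $x^{-1}$, and $U|_{X=0}=-1$.
\item The series $U+K\vartheta U-tX^{r+1}(1+\vartheta\Psi)\,U^{-1}$ is regular.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the smooth nested Hilbert scheme of pairs $I_n\supset I_{n+1}$, with its line bundle $\CL=I_n/I_{n+1}$. Let $\phi$ and $\psi$ be its maps to $\Hilb_nS\times S$ and $\Hilb_{n+1}S\times S$. Through $\phi$ it is the projectivization of $\CI$, with $\CO(1)=\CL$. Through $\psi$ it is the projectivization of the two-term complex $\CI^\vee\otimes K[1]$, with $\CO(1)=\CL^{-1}$. See \cite{EGL} and \cite[\S2]{Neg}.

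In both cases it is a zero locus of the expected codimension in a projective bundle. For the projectivization of a class $V$, the $K$-theoretic pushforward of $h(\CO(1))$ is therefore $\Res_{X=1}h(X)(\Lambda_{-1/X}V)^{-1}dX/X$. Using $\Lambda_{-X}(\CI^\vee\otimes K)=-\BY(Xe^K)$, we obtain for every Laurent polynomial $h$
\[
\phi_*h(\CL)=\Res_{X=1}\frac{h(X)\,X}{\BY(X)}\frac{dX}X,\qquad\psi_*h(\CL)=\Res_{X=1}h(X)\,\BY(Xe^K)\frac{dX}X .
\]

On the nested Hilbert scheme $\beta^{[n+1]}=\beta^{[n]}+\CL\otimes\beta$, and $\CG_k$ decreases by $\CL\otimes K_{C_k}^{1/2}$. Modulo $H^4(S)$ the last class is $\CL\cdot C_k$. Hence
\[
\psi^*W_{n+1}=\phi^*W_n\cdot\big(X^r(1+\vartheta\Psi)\big)\big|_{X=\CL}.
\]
Push $h(\CL)\,\psi^*W_{n+1}$ forward to $S$ in the two ways, and sum over $n$. The term of $\Hilb_0S$ has no residue, and $\langle\BY^{-1}\rangle_\tau=U^{-1}$ by Lemma \ref{lem:fact}. Since $h$ is arbitrary, this gives (2). Property (1) is inherited from $\BY$.

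Conversely, (2) determines the polar part of the coefficient of $t^n$ in $U$ from the coefficients of lower order. Then (1) determines the remaining constant.
\end{proof}

\subsection{Solving the constraints}
Put $\nu=(1-y)^{r+1}$. By \eqref{eq:var},
\begin{equation}\label{eq:curve}
\alpha\bar\alpha=y,\qquad(1-\alpha)(1-\bar\alpha)=\nu X .
\end{equation}
By Hensel's lemma $w\in x^{-1}\BQ[x^{-1}][[y]]$, and $w=1$ at $X=0$. Modulo $y$ we have $\alpha\equiv-x$ and $\bar\alpha\equiv0$, so every power series in $\alpha,\bar\alpha$ defines an element of our ring. By \eqref{eq:curve}, the symmetric ones are regular. A bar will denote the exchange of $\alpha$ and $\bar\alpha$. For any power series $f$ in $\alpha,\bar\alpha$,
\begin{equation}\label{eq:anti}
(\alpha-\bar\alpha)\,\vartheta(f-\bar f)\quad\text{is regular},
\end{equation}
because $f-\bar f$ is $\alpha-\bar\alpha$ times a symmetric series, and $(\alpha-\bar\alpha)^2$ is symmetric. Define
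\begin{gather*}
Y=-\nu^{-1}\alpha(1-\bar\alpha)^{r+1}=X\lambda(1/X),\\
\Xi_1=L\log(1-\bar\alpha)-\tau\sum_kC_k\log(1-w_k\bar\alpha)-K\log F_+,\qquad
\Xi=\Xi_1-\tfrac12K\log(1-\bar\alpha/\alpha).
\end{gather*}

\begin{lem}\label{lem:solve}
We have $U=Y(1+\vartheta\Xi)$.
\end{lem}
\begin{proof}
We check the properties in Lemma \ref{lem:loop}. By \eqref{eq:curve}, $Y$ satisfies (1). The coefficients of $\Xi$ are polynomials in $x^{-1}$, so $\vartheta\Xi$ vanishes at $X=0$ and at $X=\infty$. Hence $Y(1+\vartheta\Xi)$ satisfies (1) too.

By \eqref{eq:curve} we have $Y\bar Y=y\nu^{r-1}X^{r+1}=-tX^{r+1}$. So the component of degree $0$ of the series in (2) is $Y+\bar Y$, which is regular. The component of degree $2$ is
\begin{equation}\label{eq:deg2}
(Y-\bar Y)\vartheta\Xi+K\vartheta Y+\bar Y\vartheta\Psi .
\end{equation}
We have $Y-\bar Y=-\nu^{-1}(\alpha-\bar\alpha)F$, and
\[
(1-w_k\alpha)(1-w_k\bar\alpha)=(1-w_k)(1-yw_k)(1-z_kX).
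\]
It follows that $\Xi_1+\bar\Xi_1$ and $\Psi-K\log F$ differ by a series independent of $X$. Write $\sim$ for equality up to regular series. Then \eqref{eq:anti} gives
\[
(Y-\bar Y)\vartheta\Xi_1\sim\tfrac12(Y-\bar Y)(\vartheta\Psi-K\vartheta\log F).
\]
Moreover $\vartheta\log(1-\bar\alpha/\alpha)=\vartheta\log(\alpha-\bar\alpha)-\vartheta\log\alpha$, and $(\alpha-\bar\alpha)\vartheta\log\alpha=\vartheta(\alpha+\bar\alpha)$ is regular. Therefore
\[
(Y-\bar Y)\vartheta\Xi\sim\tfrac12(Y-\bar Y)\vartheta\Psi-\tfrac12K\vartheta(Y-\bar Y).
\]
So \eqref{eq:deg2} is $\sim\frac12(Y+\bar Y)\vartheta\Psi+\frac12K\vartheta(Y+\bar Y)$, which is regular.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:surface}]
Take components of degree $0$ in Lemmas \ref{lem:fact} and \ref{lem:solve}. They show that $f\mapsto\langle f(\CI_p)\rangle_\tau$ is a homomorphism sending $\Lambda_{-z}\CI_p$ to $\lambda(z)$. It sends classes of degree $2k$ to series of order at least $k/2$ in $t$, so it extends to power series $f$. The coefficient of $(z/(z-1))^k$ in $\Lambda_{-z}\CI_p/(1-z)$ is the $k$-th Chern class plus terms of higher degree. Hence the homomorphism is determined by $\lambda$, and does not depend on $\tau$. This reduces the last formula to the case $f=1$.

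By Grothendieck--Riemann--Roch, $\ch\CG_i=\int_{C_i}\ch\CI$. Hence
\[
z\frac{\partial}{\partial z}\log\Lambda_{-z}\CG_i=\int_{C_i}\log\Lambda_{-z}\CI .
\]
By the same two lemmas, $\langle\log\Lambda_{-z}\CI\rangle_\tau=\log\lambda(z)+\vartheta\Xi$. As $\vartheta=-z\,\partial/\partial z$ and $\Xi$ vanishes at $z=0$, we get $\langle\log\Lambda_{-z}\CG_i\rangle_\tau=-\int_{C_i}\Xi$. Therefore
\[
\frac{\partial}{\partial\tau}\log\Big\langle\prod_i(\Lambda_{-z_i}\CG_i)^\tau\Big\rangle=-\sum_i\int_{C_i}\Xi\big|_{w=w_i}.
\]
Integrating from $\tau=0$ to $\tau=1$ gives the formula.
\end{proof}

\section{Determination of the parabolic Verlinde series}\label{sec:det}

\subsection{Integrating the sum over solutions}\label{ssec:commute}
By \eqref{eq:expand}, the right side of Theorem \ref{thm:curve} has the form
\begin{equation}\label{eq:shape}
\sum_\xi\sum_{\mathbf n}f_{\xi,\mathbf n}(\CE_p)\cdot\Big(\frac{\partial^{\mathbf n}}{\partial v^{\mathbf n}}\prod_i\Lambda_{-z_i}\CG\Big)(\xi).
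\end{equation}
Here the $f_{\xi,\mathbf n}$ are power series over $\BK$ in the classes $\ch_k\CE_p$, $k\ge1$. They do not depend on $B$ or $\CE$, and only finitely many of them have terms of a given degree. Proposition \ref{prop:surface} can be applied to \eqref{eq:shape} term by term. Since it acts on the $f_{\xi,\mathbf n}$ by a ring homomorphism, the outcome is again a sum \eqref{eq:sum}. In it, the function $\Lambda$ of the Bethe equations is replaced by its image under the homomorphism.

\subsection{Hilbert schemes}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B=\Hilb_nS$ and $\CE=\CI|_{B\times C}$. This sheaf is flat over $B$, because ideal sheaves are torsion free, and $\HQ_d(\CE)=\Hilb_{n,d}(S,C)$. All quotients have finite length, so $\HQ$ is unobstructed of dimension $Nd_\ell$, and $\CN$ has rank $(N-1)d_\ell$. The zero scheme has dimension $2n+d_\ell$, so the section is regular and $\CO^\vir=\CO$. Thus
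\[
I^{\rm par}(t,q)=I^V_{S,\beta}(t)\,\langle Z_\CE(q)\rangle .
\]

Let $\tilde A$ be generated by the $\mathsf t_k(\eta)$ with $\eta$ of degree $0$, $2$, $3$ or $4$. It contains an ample class and the K\"unneth components of $\ch\CE$. By Lemma \ref{lem:fact}(1), integration against $\det\beta^{[n]}\cdot\td$ factors through $A$. So we may use Theorem \ref{thm:curve}. By Section \ref{ssec:commute} and Proposition \ref{prop:surface},
\[
\langle Z_\CE\rangle=\sum_\xi H^{g-1}\prod_jb_j^{e_j}\cdot G,
\]
with the Bethe equations taken for $\Lambda=\lambda$. By Lemma \ref{lem:unique} the sum has one term, the value at the solution in the statement.

Finally, $\lambda$ is algebraic, so the components of $R$ are algebraic power series in $v$, $q$ and $y$. Since $J$ is a unit, the solution is algebraic. Hence so are $H$, $b_j$ and $G$. The factor $I^V_{S,\beta}$ is algebraic by \eqref{eq:bulk}.
\end{proof}

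\begin{proof}[Proof of Corollary \ref{cor:one}]
We have $\lambda(0)=1$, and $b$ is a unit. So the $a$ small roots of $z^a\lambda(z)=-qb$ are distinct, and $\varepsilon_i$ has constant term $a$. Apply Lemma \ref{lem:one}.
\end{proof}

\begin{rem}
One may also impose independent flags along several smooth curves. The moduli space is then the fibre product over $\Hilb_nS$, with the product of the virtual structure sheaves. By the same proof, its Verlinde series is $I^V_{S,\beta}$ times the factors of Theorem \ref{thm:main} for the individual curves, times $\prod_{i,k}(1-yw_iw'_k)^{CC'}$ for each pair of curves $C,C'$.
\end{rem}

\subsection{$K3$ surfaces}
We use the following theorem of Markman \cite{Mar}, in the form given in \cite[\S2.2]{Obe}. Let $M$ and $M'$ be moduli spaces on $S$ as in Theorem \ref{thm:K3}, with universal sheaves $\CF$ and $\CF'$. Let $\sigma$ be an isometry of $H^*(S,\mathbb C)$ for the Mukai pairing that takes the Mukai vector of $M$ to that of $M'$. Then there is a graded ring isomorphism $\Sigma:H^*(M,\mathbb C)\to H^*(M',\mathbb C)$ that preserves integrals and the Chern classes of the tangent bundles, and satisfies
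\[
(\Sigma\otimes\sigma)\big(\ch\CF\sqrt{\td S}\big)=\exp(\eta)\,\ch\CF'\sqrt{\td S}\qquad\text{for some }\eta\in H^2(M',\mathbb C).
\]

\begin{proof}[Proof of Theorem \ref{thm:K3}]
Take $M'=\Hilb_nS$ and $\CF'=\CI$. Let $\sigma$ be multiplication by $\exp(-\mathfrak c/\rho)$, followed by the map $\sigma_0$ that scales $H^0,H^2,H^4$ by $\rho^{-1},1,\rho$. It takes the Mukai vector of $M$ to $(1,0,1-n)$. Hence $\Sigma$ takes $R\pi_*(\CF\otimes V)$ to $\exp(\eta)R\pi_*(\CI\otimes V')$, where the Mukai vector of $V'$ is obtained from that of $V$ by multiplying by $\exp(\mathfrak c/\rho)$ and applying $\sigma_0$.

For $V=\CO_p$ we get $V'=\rho\,\CO_p$. Both $\CF_p$ and $\CI_p$ have zero first Chern class, so $\eta=0$. For $V=\kappa$, with Mukai vector $(0,C,0)$, we get $V'=\kappa+(\mathfrak cC)\CO_p$. For $V=\beta$, the class $V'$ has rank $r$ and first Chern class $L$. So $\Sigma$ acts by
\[
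\Lambda_{-z}\CF_p\mapsto(\Lambda_{-z}\CI_p)^\rho,\qquad
\Lambda_{-z}R\pi_*(\CF\otimes\kappa)\mapsto(\Lambda_{-z}\CI_p)^{\mathfrak cC}\,\Lambda_{-z}R\pi_*(\CI\otimes\kappa),
\]
and it takes $\det R\pi_*(\CF\otimes\beta)^{-1}$ to the determinant class on $\Hilb_nS$ with parameters $r$ and $L$.

Apply Theorem \ref{thm:curve} to $B=M$ and $\CE=\CF|_{M\times C}$, with $\tilde A=A=H^{\rm even}(M,\BQ)$. Under twists of $\CF$ by line bundles from $M$, both sides are polynomial in the class of the twist. So the theorem also holds for the normalized $\CF$. Multiply by $\det R\pi_*(\CF\otimes\beta)^{-1}\td(M)$, apply $\Sigma$ to \eqref{eq:shape}, and integrate.

By Section \ref{ssec:commute} and Proposition \ref{prop:surface}, the result is the coefficient of $t^n$ in the product of two series. One is the sum over $\xi$ in the statement. The other is the Verlinde series of $S$ with parameters $r$ and $L$. This is given by the first two factors of \eqref{eq:bulk}, which hold for rational $r$ and $L$ by polynomiality.
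\end{proof}

\subsection{An example}
We compare Theorem \ref{thm:main} with a direct calculation for $\ell=1$ and $a=2$. Modulo $t^2$ we have $\lambda=1-z+tz/(1-z)$. Corollary \ref{cor:one} gives, modulo $(t^2,q^2)$,
\[
z_1z_2=q,\qquad z_1+z_2=-(1-t)q,\qquad b=H=1+(1-3t)q,\qquad G=1-(3LC+K_SC)\,tq .
\]
So the coefficient of $tq$ in $I^{\rm par}$ is
\[
(e+g-1)\chi(L)-3(LC+e+g-1)-K_SC .
\]
On the other hand, $\Hilb_{1,1}(S,C)$ is the blowup of $S\times C$ along the graph of the inclusion. The line bundle is the pullback of $L\boxtimes\det\gamma$ twisted by minus twice the exceptional divisor, and $\chi(\det\gamma)=e+g-1$. Its Euler characteristic is
\[
\chi(L)\chi(\det\gamma)-\chi\big(C,(\CO_C\oplus\Omega_S|_C)\otimes L\otimes\det\gamma\big),
\]
which is the same number.

\end{document}
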